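\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Quotients of subgroups of $F$]{Subgroups of Thompson's Group $F$ and Quotients with Unsolvable Word Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thompson's group $F$ has no non-abelian free subgroups, and all of its proper quotients are abelian. We show that its finitely generated subgroups can nevertheless have wild quotients. We construct a three-generated subgroup $G\le F$ with a chain of abelian normal subgroups ordered like the real line. Every Turing degree is the degree of the word problem of a quotient of $G$, and every recursively enumerable degree is attained by a recursively presented quotient. These quotients are obtained by identifying lamps in a permutational wreath product. We then describe all such identifications over a dyadic orbit of an arbitrary finitely generated subgroup of $F$, and prove that finitely many of them always leave the word problem solvable.
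\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Thompson's group $F$ is a finitely presented group of piecewise linear homeomorphisms of $[0,1]$. A long-standing problem, going back to Guba and Sapir \cite{GS99}, asks whether every finitely generated subgroup of $F$ has decidable membership problem. Positive results are known for closed subgroups \cite{GoS17}, for certain solvable subgroups \cite{BBH}, and for the related generation problem \cite{Golan}. The standard source of negative results is Mihailova's construction \cite{Mih}, which is available because $F\times F$ embeds in $F$. If $G\le F$ is finitely generated and $N$ is the normal closure of a finite subset of $G$, then $\{(g,g'):gN=g'N\}$ is a finitely generated subgroup of $F\times F$, and membership in it is at least as hard as the word problem of $G/N$.

Mihailova takes $G$ to be free, but Brin and Squier \cite{BS} proved that $F$ has no non-abelian free subgroups. The most familiar subgroups of $F$ are of no help either. Proper quotients of $F$ are abelian \cite{CFP}, and finitely generated metabelian groups, such as $\Z\wr\Z$, have only countably many normal subgroups by Hall's theorem \cite{Hall}. This raises a more basic question, for which we know of no answer in the literature. Can a finitely generated subgroup of $F$ have uncountably many normal subgroups, or any quotient with unsolvable word problem? We prove:

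\begin{thm}\label{thmA}
There is a three-generated subgroup $G\le F$ with a family of abelian normal subgroups which, ordered by inclusion, is isomorphic to $\R$.
\end{thm}

The group $G$ is a permutational wreath product $\Z\wr_X H$, where $H\le F$ has two generators and $X$ is the orbit of a dyadic point $x$. Its essential feature is a Cantor set $C$ that is fixed pointwise by the stabilizer of $x$, and along which the stabilizers of irrational points strictly increase. Each $p\in C$ then defines a quotient of $G$. For irrational $p$, the digits of $p$ can be read off from the word problem of that quotient.

\begin{thm}\label{thmB}
For every Turing degree $\mathbf d$, the group $G$ has a quotient whose word problem has degree $\mathbf d$. If $\mathbf d$ is recursively enumerable, the quotient can be chosen recursively presented.
\end{thm}

In particular, $G$ has $2^{\aleph_0}$ pairwise non-isomorphic quotients. To apply Mihailova's construction, one would need an unsolvable example defined by finitely many relations. Our last result shows that relations of the kind used here never give one, whatever the choice of $H$. Write $H_y$ for the stabilizer of a point $y$, and $\delta_y$ for the generator of the lamp at $y$.

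\begin{thm}\label{thmC}
Let $H\le F$ be finitely generated, let $x\in(0,1)$ be dyadic, and let $H_x\subsetneq K\le H$. Put $p=\sup Kx$.
\begin{enumerate}
\item There is an integer $m\ge0$ such that $K=\{h\in H_p:\log_2h'(p^-)\in m\Z\}$.
\item If $K$ is generated by $H_x$ and finitely many further elements, then $p$ is rational.
\end{enumerate}
Consequently, every quotient of $\Z\wr_{Hx}H$ by finitely many relations $\delta_y=\delta_{y'}$ has solvable word problem.
\end{thm}

These theorems answer the question about quotients. They do \emph{not} settle the membership problem for $F$.

Several of our tools come from earlier work. The ping-pong argument in Section \ref{sec:construction} is of the type developed by Bleak, Brin, Kassabov, Moore, and Zaremsky \cite{BBKMZ}, and our generators are shaped like the oscillating pairs of Bleak, Brin, and Moore \cite{BBM}. Following nested intervals under the action is in the spirit of the laminar actions of Brum, Matte Bon, Rivas, and Triestino \cite{BMRT}. Theorem \ref{thmC}(1) is related to Savchuk's theorem that point stabilizers are maximal in $F$ \cite{Sav}. For part (2), we regard prefix replacements as the moves of a pushdown automaton, as Lehnert and Schweitzer do \cite{LS}, and adapt classical arguments of B\"uchi \cite{Buchi} and of Muller and Schupp \cite{MS}.

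The paper is arranged as follows. Section \ref{sec:background} fixes notation for $F$ and for wreath products. In Section \ref{sec:construction} we construct $G$, prove Theorem \ref{thmA}, and work through an example. Theorem \ref{thmB} is proved in Section \ref{sec:word}, and Theorem \ref{thmC} in Section \ref{sec:finite}. Section \ref{sec:questions} lists some remaining problems.

\section{Background}\label{sec:background}

Section \ref{sec:F} collects the elementary facts about $F$ that we use. Section \ref{sec:wreath} describes the quotients of wreath products that appear in all three theorems.

\subsection{Thompson's group $F$}\label{sec:F}
A \emph{dyadic map} is an increasing piecewise linear homeomorphism between compact intervals with dyadic rational endpoints, having finitely many breakpoints, all of them dyadic, and slopes in $2^{\Z}$. The group $F$ consists of the dyadic maps of $[0,1]$ onto itself. Groups act on the left. Any two compact intervals with dyadic endpoints are related by a dyadic map \cite[Lemma 4.2]{CFP}. Products in $F$ can be computed exactly, so $F$ and its finitely generated subgroups have solvable word problem.

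\begin{lemma}\label{lem:irr}
If $h\in F$ is affine on an interval $J$ and fixes an irrational point of $J$, then $h$ is the identity on $J$. In particular, $h$ is the identity near each of its irrational fixed points.
\end{lemma}

\begin{proof}
An affine map with rational coefficients, other than the identity, has no irrational fixed point. Irrational points are not breakpoints.
\end{proof}

For a finite binary word $u$, let $I_u$ be the closed interval of numbers having a binary expansion that begins with $u$. We say that $h\in F$ \emph{replaces $u$ by $v$} if it maps $I_u$ affinely onto $I_v$. In that case it also replaces $us$ by $vs$ for every word $s$. Each element of $F$ replaces every sufficiently long word by some word \cite[Lemma 2.2]{CFP}.

\subsection{Permutational wreath products}\label{sec:wreath}
Let a group $H$ act on a set $X$, and let $\Z[X]$ be the free abelian group with basis $\{\delta_y\}_{y\in X}$. The \emph{permutational wreath product} is $\Z\wr_XH=\Z[X]\rtimes H$, where $h\delta_yh^{-1}=\delta_{hy}$.

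Suppose that $X=Hx$ and $H_x\le K\le H$. The assignment $\delta_{hx}\mapsto\delta_{hK}$ defines an equivariant surjection $\Z[X]\to\Z[H/K]$. Its kernel $N(K)$ is an abelian normal subgroup of $\Z\wr_XH$, with quotient $\Z\wr_{H/K}H$. For $h\in H$,
\begin{equation}\label{eq:test}
\delta_x-\delta_{hx}\in N(K)\iff h\in K.
\end{equation}
In particular, $K\subsetneq K'$ implies $N(K)\subsetneq N(K')$.

\begin{lemma}\label{lem:wreath}
Let $H\le F$ be finitely generated, let $X=Hx$, and let $H_x\le K\le H$.
\begin{enumerate}
\item If $K$ is generated by $H_x$ and a set $\{k_i\}$, then $N(K)$ is the normal closure of the elements $\delta_x-\delta_{k_ix}$.
\item The word problem of $\Z\wr_{H/K}H$ is Turing equivalent to the problem of deciding whether a word in the generators of $H$ represents an element of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N\subseteq N(K)$ be that normal closure. The set of $k\in H$ with $\delta_x-\delta_{kx}\in N$ is the stabilizer of the image of $\delta_x$ in $\Z[X]/N$. It is therefore a subgroup, and so contains $K$. Hence $N$ contains all $\delta_{hx}-\delta_{hkx}$ with $h\in H$ and $k\in K$. These elements span $N(K)$.

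(2) One reduction is given by \eqref{eq:test}. For the other, any word in $\delta_K$ and the generators of $H$ can be rewritten effectively as $(\sum_in_i\delta_{h_iK})\,h$. To decide whether it is trivial, test whether $h=1$, determine which $h_i^{-1}h_j$ lie in $K$, and collect coefficients.
\end{proof}

\section{Construction of the Group $G$}\label{sec:construction}

In Section \ref{sec:gens} we define $H$ and determine the stabilizers of the points in one orbit. In Section \ref{sec:cantor} we compare them with the stabilizers of points of a Cantor set. Theorem \ref{thmA} follows in Section \ref{sec:proofA}, and an example is given in Section \ref{sec:example}.

To avoid fractions, in Sections \ref{sec:construction} and \ref{sec:word} we identify $F$ with the group of dyadic maps of $[-32,32]$, by means of $t\mapsto(t+32)/64$. This identification preserves dyadic and rational points.

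\subsection{The generators}\label{sec:gens}
Choose $a\in F$ taking the values
\[
\begin{array}{c|rrrrrrrr}
t&-32&-24&-8&-3&-2&8&24&32\\\hline
a(t)&-32&-12&-8&-4&4&8&12&32
\end{array}
\]
such that $a(t)=6+t/4$ on $[8,24]$ and $a(-t)=-a(t)$ for $t\in[8,32]$. Choose $b\in F$ taking the values
\[
\begin{array}{c|rrrrrr}
t&-24&-8&2&3&8&24\\\hline
b(t)&-24&-20&-16&16&20&24
\end{array}
\]
such that $b(t)=18+t/4$ and $b(-t)=-b(t)$ for $t\in[8,24]$, and such that $b$ is the identity outside
\[
I=(-24,24).
\]
Such elements exist by Section \ref{sec:F}, and the remaining choices will not matter. Put $H=\langle a,b\rangle$, $x=0$, $X=Hx$, and $U=(-1,1)$. To the four letters we assign the sets
\begin{align*}
D(a)&=(-12,-4)\cup(4,12), & D(a^{-1})&=(-32,-24)\cup(-3,-2)\cup(24,32),\\
D(b)&=(-24,-16)\cup(16,24), & D(b^{-1})&=(2,3).
\end{align*}
These sets are disjoint from one another and from $U$. Each of their components is contained in $I$ or disjoint from $I$.

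\begin{lemma}\label{lem:pingpong}
Let $c\in\{a^{\pm1},b^{\pm1}\}$. Let $W$ be either $U$ or a component of $D(d)$, where $d\ne c^{-1}$. If $c=b^{\pm1}$, assume also that $W\subseteq I$. Then $cW$ lies in a component of $D(c)$.
\end{lemma}

\begin{proof}
The tables give the following bijections:
\begin{align*}
a&:\ (-24,-3)\to(-12,-4),\quad(-2,24)\to(4,12),\\
a^{-1}&:\ (-32,-12)\to(-32,-24),\quad(-4,4)\to(-3,-2),\quad(12,32)\to(24,32),\\
b&:\ (-24,2)\to(-24,-16),\quad(3,24)\to(16,24),\\
b^{-1}&:\ (-16,16)\to(2,3).
\end{align*}
In each case, $W$ lies in one of the domains listed for $c$.
\end{proof}

\begin{definition}
A word $w=c_n\cdots c_1$ in $a^{\pm1},b^{\pm1}$ is \emph{active at $y$} if it is freely reduced and $c_{i-1}\cdots c_1y\in I$ whenever $c_i=b^{\pm1}$.
\end{definition}

\begin{lemma}\label{lem:stab}
For every $y\in X$, the group $H_y$ is generated by the elements $w^{-1}bw$, where $w$ is active at $y$ and $wy\notin I$. Moreover, $H_x$ fixes $U$ pointwise, and $hU\cap U=\varnothing$ for all $h\in H\smallsetminus H_x$.
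\end{lemma}

\begin{proof}
Let $w=c_n\cdots c_1$ be nonempty and active at $x$. By Lemma \ref{lem:pingpong} and induction on $n$,
\begin{equation}\label{eq:foot}
wU\text{ lies in a component of }D(c_n).
\end{equation}
Indeed, when the next letter is $b^{\pm1}$, the current component contains a point of $I$, and so is contained in $I$.

In the Schreier graph of $H$ on $X$, each vertex outside $I$ carries a loop labeled $b$. Let $\mathcal T$ be the connected graph left after deleting these loops. Reduced paths in $\mathcal T$ starting at $y$ correspond to words active at $y$. By \eqref{eq:foot}, no nonempty reduced path from $x$ returns to $x$, so $\mathcal T$ is a tree. The fundamental group of the Schreier graph at $y$ is therefore generated by the deleted loops, joined to $y$ through $\mathcal T$. Its image in $H$ is $H_y$, which proves the first assertion.

If $w$ is active at $x$ and $wx\notin I$, then $wU$ is disjoint from $I$ by \eqref{eq:foot}. Thus $w^{-1}bw$ fixes $U$ pointwise, and hence so does $H_x$. Finally, every $h\notin H_x$ has the form $wk$ with $k\in H_x$ and $w$ nonempty and active at $x$. Then $hU=wU$ is disjoint from $U$.
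\end{proof}

\subsection{A Cantor set of stabilizers}\label{sec:cantor}
On $[8,24]$, the maps $a$ and $b$ are affine contractions with images $[8,12]$ and $[20,24]$. Let $C$ be their attractor, so that $C=aC\sqcup bC$. Its points are
\[
p(\varepsilon)=8+48\sum_{i\ge1}\varepsilon_i4^{-i},\qquad\varepsilon\in\{0,1\}^{\mathbb N}.
\]
The maps $a$ and $b$ prefix $\varepsilon$ by $0$ and $1$, respectively. The order on $C$ is the lexicographic order on sequences, and $p(\varepsilon)$ is rational exactly when $\varepsilon$ is eventually periodic. The next lemma is the main step.

\begin{lemma}\label{lem:naming}
If $p\in C$ and $y\in X\cap[-p,p]$, then $H_y\le H_p$.
\end{lemma}

\begin{proof}
Let $Q=\bigcup_{n\ge0}a^{-n}C\subseteq[8,32)$. We have $a^{-1}C=C\cup a^{-1}bC$, and $a^{-1}$ maps $(12,32)$ onto $(24,32)$. Hence $Q\cap[8,24]=C$. It follows that $a$, $a^{-1}$, and $b$ map $Q$ into $Q$, and that $b^{-1}$ maps $Q\smallsetminus aC$ into $Q$.

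Put $P=[-p,p]$. We claim that for every word $w=c_n\cdots c_1$ active at $y$, one of the following holds:
\begin{enumerate}
\item[(i)] $wP=[-q,q]$ for some $q\in Q$;
\item[(ii)] $n\ge1$ and $wP$ lies in a component of $D(c_n)$.
\end{enumerate}
The empty word satisfies (i). Suppose the claim holds for $w$, and let $cw$ be active at $y$. If $w$ satisfies (ii), then so does $cw$, by Lemma \ref{lem:pingpong} and the fact that $wy\in wP$. Suppose $w$ satisfies (i). If $c=b^{-1}$ and $q\in aC$, then $q\le12$, so $cwP\subseteq(2,3)=D(b^{-1})$. In every other case $cq\in Q$ and $c(-q)=-cq$, so $cw$ satisfies (i). This proves the claim.

Now let $w$ be active at $y$ with $wy\notin I$. In case (i), we have $wp=q\ge|wy|\ge24$. In case (ii), the component containing $wP$ contains $wy$, so it is disjoint from $I$. Either way $wp\notin I$, and $w^{-1}bw$ fixes $p$. These elements generate $H_y$ by Lemma \ref{lem:stab}.
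\end{proof}

For a word $u$ in the positive letters $a$ and $b$, put $k_u=(ua)\,b\,(ua)^{-1}$.

\begin{lemma}\label{lem:digit}
The element $k_u$ fixes every point of $ubC$ and moves every irrational point of $uaC$.
\end{lemma}

\begin{proof}
We have $(ua)^{-1}ubC=a^{-1}bC\subseteq(24,32)$, where $b$ is the identity. We also have $(ua)^{-1}uaC=C$, and the only point of $C$ fixed by $b$ is the rational point $24$.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $p<p'$ be points of $C$. Every element of $H$ that is the identity near $p$ fixes $p'$. If $p$ is irrational, then $H_p\subsetneq H_{p'}$.
\end{proposition}

\begin{proof}
The point $bx$ lies in $(16,24)\subseteq[8,24]$. Its images under positive words accumulate at every point of $C$. Hence an element that is the identity near $p$ fixes some $y\in X\cap[8,p')$, and so fixes $p'$ by Lemma \ref{lem:naming}.

If $p$ is irrational, Lemma \ref{lem:irr} now gives $H_p\le H_{p'}$. Since $p<p'$, there is a positive word $u$ with $p\in uaC$ and $p'\in ubC$. Then $k_u\in H_{p'}\smallsetminus H_p$ by Lemma \ref{lem:digit}.
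\end{proof}

\subsection{The chain of normal subgroups}\label{sec:proofA}
Choose a nontrivial $\ell\in F$ supported in $U$, and put $G=\langle a,b,\ell\rangle$.

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{lem:stab}, the conjugate $h\ell h^{-1}$ depends only on $hx$, and conjugates belonging to different points of $X$ have disjoint supports. Since $F$ is torsion-free, they generate a normal subgroup of $G$ isomorphic to $\Z[X]$. An element of $H\cap\Z[X]$ preserves every translate of $U$. By Lemma \ref{lem:stab} it fixes each of them pointwise, so it is trivial. Thus $G\cong\Z\wr_XH$, with $\ell$ corresponding to $\delta_x$.

For $p\in C$ we have $H_x\le H_p$ by Lemma \ref{lem:naming}, so $N_p=N(H_p)$ is an abelian normal subgroup of $G$. By Proposition \ref{prop:chain} and \eqref{eq:test}, the map $p\mapsto N_p$ is strictly increasing on the irrational points of $C$.

It remains to find a copy of $\R$ among these points. Fix a binary sequence that is not eventually periodic. For $t\in(0,1)$, interleave it with a chosen binary expansion of $t$ to obtain $\varepsilon(t)$. Then $t\mapsto p(\varepsilon(t))$ is strictly increasing and takes irrational values.
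\end{proof}

\subsection{Example: reading the first two digits}\label{sec:example}
Let $p=p(\varepsilon)$ be irrational. For the empty word $u$, the element $k_u=aba^{-1}$ is supported in $aI=(-12,12)$. It fixes $p$ if $p\in[20,24]$ and moves $p$ if $p\in[8,12]$. By \eqref{eq:test}, the relation $[\ell,aba^{-1}]=1$ holds in $G/N_p$ exactly when $\varepsilon_1=1$. If it holds, then $\varepsilon_2=1$ exactly when $[\ell,baba^{-1}b^{-1}]=1$ in $G/N_p$. If it fails, then $\varepsilon_2=1$ exactly when $[\ell,a^2ba^{-2}]=1$ in $G/N_p$.

\section{Word Problems of the Quotients}\label{sec:word}

In Section \ref{sec:degree} we continue the procedure of the example to find the degree of the word problem of $G/N_p$. In Section \ref{sec:rec} we choose $p$ so that this group is recursively presented.

\subsection{The Turing degree}\label{sec:degree}

\begin{proposition}\label{prop:degree}
If $p=p(\varepsilon)$ is irrational, then the word problem of $G/N_p$ is Turing equivalent to $\varepsilon$.
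\end{proposition}

\begin{proof}
By Lemma \ref{lem:wreath}(2), it suffices to consider membership in $H_p$. Given $h\in H$, we can compute its breakpoints. These are different from $p$, so finitely many terms of $\varepsilon$ locate $p$ in one affine piece of $h$. By Lemma \ref{lem:irr}, $h\in H_p$ if and only if that piece is the identity.

Conversely, suppose that membership in $H_p$ can be tested and that $\varepsilon_1,\dots,\varepsilon_n$ are known. They determine the positive word $u$ of length $n$ with $p\in uC$. By Lemma \ref{lem:digit}, $\varepsilon_{n+1}=1$ if and only if $k_u\in H_p$.
\end{proof}

\subsection{Recursive presentations}\label{sec:rec}

\begin{proof}[Proof of Theorem \ref{thmB}]
Every Turing degree contains a set $A$ of positive integers whose characteristic sequence $\varepsilon$ is not eventually periodic. Proposition \ref{prop:degree}, with $p=p(\varepsilon)$, gives the first assertion.

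If the degree is recursively enumerable, we may take $A$ to be recursively enumerable. Let $A_n$ be the finite set enumerated by stage $n$, and let $p_n\in C$ correspond to its characteristic sequence. The $p_n$ form a computable sequence of rational numbers converging to $p$. Since $A$ is infinite, $p_n<p$ for all $n$. We claim that
\[
H_p=\{h\in H: h\text{ is the identity near }p_n\text{ for some }n\}.
\]
The inclusion $\subseteq$ follows from Lemma \ref{lem:irr}, and the inclusion $\supseteq$ from Proposition \ref{prop:chain}. Thus $H_p$ is recursively enumerable.

By Lemma \ref{lem:wreath}(1), $G/N_p$ is obtained from $G$ by adding the relations $[\ell,h]=1$ for $h\in H_p$. As $G$ has solvable word problem, $G/N_p$ is recursively presented.
\end{proof}

\section{Quotients by Finitely Many Relations}\label{sec:finite}

We return to the interval $[0,1]$. From now on, $H\le F$ is an arbitrary finitely generated subgroup, $x\in(0,1)$ is dyadic, and $X=Hx$. Section \ref{sec:over} describes the subgroups containing $H_x$. Section \ref{sec:ascents} gives a finite-state test for an irrational point to be fixed by $H_x$. Section \ref{sec:pump} applies a pumping argument to that test and completes the proof of Theorem \ref{thmC}.

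\subsection{Subgroups containing a point stabilizer}\label{sec:over}

\begin{lemma}\label{lem:over}
Let $H_x\subsetneq K\le H$ and $p=\sup Kx$. Then $p>x$, and there is an integer $m\ge0$ such that $K=\{h\in H_p:\log_2h'(p^-)\in m\Z\}$.
\end{lemma}

\begin{proof}
The group $K$ preserves $Kx$, so it fixes $p$. It does not fix $x$, so $p\notin Kx$. Hence $p>x$, and $Kx$ accumulates at $p$ from the left.

Consider the homomorphism $H_p\to\Z$ given by $h\mapsto\log_2h'(p^-)$. An element of its kernel is the identity on a left neighborhood of $p$. It therefore fixes $kx$ for some $k\in K$, and lies in $kH_xk^{-1}\le K$. So $K$ contains the kernel, and is the preimage of a subgroup of $\Z$.
\end{proof}

\subsection{Ascents}\label{sec:ascents}
We identify a dyadic $y\in(0,1)$ with its finite binary expansion ending in $1$, and write $|y|$ for its length. Irrational points are identified with their infinite expansions. If $h$ replaces $u$ by $v$, then $h(us)=vs$ whenever $s$ is a nonempty expansion of either kind.

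Fix a finite symmetric generating set $S$ of $H$ containing $1$. Choose $N\ge1$ such that each element of $S$ replaces each word of length $N$ by some word. Whenever $|u|,|v|\le N$ and some element of $H$ replaces $u$ by $v$, choose one such element $e_{u,v}$. Let $E$ be the finite set consisting of $S$ and all the $e_{u,v}^{\pm1}$.

Let $X_0$ be the finite set of $y\in X$ with $|y|\le\max(N,|x|)$. For each $y\in X_0$ choose $g_y\in H$ with $g_yx=y$, taking $g_x=1$.

\begin{definition}
A \emph{step} is a move from a point $vs$ to the point $us$ by the element $e_{u,v}^{-1}$, where $|v|<|u|=N$ and $s$ is nonempty. An \emph{ascent} consists of a point $y\in X_0$ and a finite, possibly empty, sequence of consecutive steps starting at $y$. If the steps use $e_1,\dots,e_n$ in this order, we denote the ascent by the element $w=e_n\cdots e_1g_y$. Its \emph{endpoint} is $wx$.
\end{definition}

Each step increases length, so only finitely many ascents end at a given point.

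\begin{lemma}\label{lem:reach}
Every $y\in X$ is the endpoint of an ascent.
\end{lemma}

\begin{proof}
This is clear for $y\in X_0$. Otherwise write $y=us$, with $|u|=N$ and $s$ nonempty. Apply a sequence of generators from $S$ taking $y$ to $x$, and stop the first time that the length drops below $|y|$. Before that time, each point reached has the form $u's$ with $|u'|\ge N$, so the next generator replaces $u'$ by some word. The product of the generators used therefore replaces $u$ by a word $v$ with $|v|<N$. Hence $e_{u,v}$ is defined, and there is a step from the shorter point $vs\in X$ to $y$. The lemma follows by induction on $|y|$.
\end{proof}

The \emph{state} of $y\in X$ is $y$ itself if $|y|\le N$. If $|y|>N$, it is the symbol $[u]$, where $u$ is the prefix of $y$ of length $N$. There are finitely many states. The state of $y$ determines which elements $e_{u,v}^{-1}$ give steps at $y$, and the state after such a step is $[u]$.

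The \emph{tests} of the state $[u]$ are the products of three elements of $E$ that are the identity on $I_u$. The other states have no tests. Finally, let $R\subseteq H_x$ be the finite set of elements $(w')^{-1}ew$, where $w$ and $w'$ are ascents ending in $X_0$, $e\in E$, and $ewx=w'x$.

\begin{proposition}\label{prop:test}
A point $z\in[0,1]$ is fixed by $H_x$ if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $z$ is fixed by $R$;
\item[(b)] for every ascent $w$, the point $wz$ is fixed by all tests of the state of $wx$.
\end{enumerate}
\end{proposition}

\begin{proof}
The conditions are necessary, because $R\subseteq H_x$, and $w^{-1}kw\in H_x$ for every test $k$ of the state of $wx$.

Assume (a) and (b). Let $w,w'$ be ascents with endpoints $y,y'$, and let $e\in E$ satisfy $ey=y'$. Call the triple $(w,w',e)$ \emph{short} in either of two cases:
\begin{itemize}
\item $y,y'\in X_0$; or
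\item $y=us$ and $y'=u's$, where $s$ is nonempty, $|u|,|u'|\le N$, and $e$ replaces $u$ by $u'$.
\end{itemize}
We show by induction on $|y|+|y'|$ that
\begin{equation}\label{eq:short}
ewz=w'z\quad\text{for every short triple.}
\end{equation}
If $y,y'\in X_0$, this is (a). Otherwise, after passing to $(w',w,e^{-1})$ if necessary, we may assume that $|y|\ge|y'|$ and $y\notin X_0$. Since $|y|>N$, we can move initial letters of $s$ into both $u$ and $u'$ to arrange that $|u|=N\ge|u'|$, with $s$ still nonempty.

As $y\notin X_0$, the ascent $w$ has a last step. Thus $w=e_{u,v}^{-1}w_-$, where $|v|<N$ and $w_-$ is an ascent ending at $vs$. The element $ee_{u,v}^{-1}$ replaces $v$ by $u'$, so $f=e_{v,u'}$ is defined. The triple $(w_-,w',f)$ is short, and $fw_-z=w'z$ by induction. The product $e^{-1}fe_{u,v}$ is the identity on $I_u$, so it fixes $wz$ by (b). Therefore
\[
ewz=fe_{u,v}wz=fw_-z=w'z,
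\]
which proves \eqref{eq:short}.

For $y\in X$, put $\varphi(y)=wz$, where $w$ is any ascent ending at $y$. This is well defined by Lemma \ref{lem:reach} and by \eqref{eq:short} with $e=1$. Moreover, $\varphi(x)=z$.

Every triple with $e\in S$ is short. Indeed, if the two endpoints are not both in $X_0$, we may assume that $|y|\ge|y'|$ and $|y|>N$. Then $e$ replaces the prefix of $y$ of length $N$ by a word that is no longer. Hence $\varphi(ey)=e\varphi(y)$ for all $e\in S$ and $y\in X$. So $\varphi$ is $H$-equivariant, and $H_x$ fixes $\varphi(x)=z$.
\end{proof}

\subsection{Pumping fixed points}\label{sec:pump}

\begin{proposition}\label{prop:pump}
Let $K=\langle H_x,k_1,\dots,k_j\rangle\le H$. Every irrational fixed point $p$ of $K$ is a limit of fixed points of $K$ that are smaller than $p$.
\end{proposition}

\begin{proof}
Choose $M$ such that each of the following finitely many elements replaces every word of length $M$: the $g_y$, the $k_i$, the elements of $R$, and the products of three elements of $E$. The last family contains $E$, since $1\in E$. By Lemma \ref{lem:irr}, whether one of these elements fixes an irrational point depends only on the first $M$ digits of that point.

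Let $\sigma$ be a state and let $t$ be irrational. Say that $(\sigma,t)$ \emph{passes} if, for every finite sequence of steps available from $\sigma$, including the empty sequence, the point $e_n\cdots e_1t$ is fixed by all tests of the final state. Here $e_1,\dots,e_n$ are the elements used by the steps. By Proposition \ref{prop:test}, an irrational $z$ is fixed by $K$ if and only if it is fixed by $R$ and the $k_i$, and the pair formed by the state of $y$ and the point $g_yz$ passes for every $y\in X_0$.

Let $r$ be a prefix of $p$ with $|r|\ge M$. Along an ascent $e_n\cdots e_1g_y$, define words $r_0,r_1,\dots$ as follows. The element $g_y$ replaces $r$ by $r_0$. As long as $i<n$ and $|r_i|\ge M$, the element $e_{i+1}$ replaces $r_i$ by $r_{i+1}$. If we reach an index with $|r_i|<M$, we stop and record the pair $(\sigma,r_i)$, where $\sigma$ is the state of the ascent after $i$ steps. Let $\Pi(r)$ be the set of pairs recorded over all ascents. There are only finitely many possibilities for $\Pi(r)$.

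For every irrational $t$, we claim that
\begin{equation}\label{eq:profile}
rt\text{ is fixed by }K\iff(\sigma,r't)\text{ passes for all }(\sigma,r')\in\Pi(r).
\end{equation}
The set $R$ and the $k_i$ fix $rt$, because they fix $p$ and $|r|\ge M$. At each stage of an ascent before a pair is recorded, the images of $rt$ and $p$ share the prefix $r_i$ of length at least $M$. The tests at that stage fix the image of $p$, so they fix the image of $rt$. The remaining tests are exactly those on the right side of \eqref{eq:profile}. This proves the claim.

By the pigeonhole principle, we can write $p=rvt$ with $r$ arbitrarily long, $v$ nonempty, and $\Pi(r)=\Pi(rv)$. By \eqref{eq:profile}, for every irrational $t'$, the point $rt'$ is fixed by $K$ if and only if $rvt'$ is. Taking $t'=t$ and $t'=vt$ shows that $rt$ and $rvvt$ are both fixed by $K$.

Since $p$ is irrational, $t\ne vt$. If $t<vt$, then $rt<p$. If $vt<t$, then $rvvt<p$. In either case $K$ has a fixed point in $I_r$ that is smaller than $p$.
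\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Part (1) is Lemma \ref{lem:over}. For part (2), suppose that $p=\sup Kx$ is irrational. By Proposition \ref{prop:pump}, $K$ fixes a point $q$ with $x<q<p$. Then $Kx\subseteq(0,q)$, contradicting the definition of $p$.

For the last assertion, each relation $\delta_y=\delta_{y'}$ is conjugate to one of the form $\delta_x=\delta_{k_ix}$. By Lemma \ref{lem:wreath}(1), the quotient is $\Z\wr_{H/K}H$, where $K=\langle H_x,k_1,\dots,k_j\rangle$. If $K=H_x$, membership of $h\in H$ in $K$ is decided by computing $hx$. Otherwise, by parts (1) and (2), it is decided by computing the value and the left derivative of $h$ at one fixed rational point. Lemma \ref{lem:wreath}(2) completes the proof.
\end{proof}

\begin{remark}
Return to the group $G$ of Theorem \ref{thmA}, and let $\varepsilon$ be non-computable. Then $N_{p(\varepsilon)}$ is not the normal closure of any finite set. Otherwise it would be the normal closure of finitely many of the elements $\delta_x-\delta_{hx}$ that normally generate it, and Theorem \ref{thmC} would contradict Proposition \ref{prop:degree}.
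\end{remark}

\section{Future Directions and Open Questions}\label{sec:questions}

Theorem \ref{thmC} concerns submodules of $\Z[X]$ generated by differences of basis vectors. The wreath product of $\Z$ with $F$ over the dyadic rationals embeds in $F$ (see \cite{Fuj}). A negative answer to the following question would therefore give a finitely generated subgroup of $F$ with undecidable membership problem.

\begin{question}
Let $H\le F$ be finitely generated, and let $X$ be a finite union of dyadic orbits. Is membership decidable in every finitely generated $\Z[H]$-submodule of $\Z[X]$?
\end{question}

The normal subgroups in Theorem \ref{thmA} form a chain. By contrast, Hall's center-by-metabelian groups \cite{Hall} have infinitely many independent normal subgroups.

\begin{question}
Can a quotient of a finitely generated subgroup of $F$ contain an infinite direct sum of nontrivial normal subgroups?
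\end{question}

By Proposition \ref{prop:degree}, the isomorphism type of $G/N_p$ determines the Turing degree of an irrational $p\in C$.

\begin{question}
For which $p,p'\in C$ are the groups $G/N_p$ and $G/N_{p'}$ isomorphic, or quasi-isometric?
\end{question}

\end{document}
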